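\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Counting the Components of Ginibre Lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Let $P$ be the characteristic polynomial of a normalized $n\times n$ complex Ginibre matrix. Ghosh, Ramachandran and Shekhar asked how many connected components the lemniscate $\{|P|<1\}$ has. We prove that the expected number is $\sqrt{n/2\pi}-\frac12\log n+c_0+o(1)$ with an explicit constant $c_0$, that the variance is asymptotic to $\frac12\sqrt{n/\pi}$, and that the fluctuations are Gaussian. We also treat the other levels of $|P|$, and we show that the leading term is unchanged for entries that share four moments with the Gaussian.
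\end{abstract}
\maketitle

\section{Introduction}
The lemniscate $\{z\in\C: |P(z)|<1\}$ of a monic polynomial of degree $n$ has between $1$ and $n$ connected components, since by the minimum principle each component contains a zero. We count these components when $P$ is the characteristic polynomial of a large random matrix with independent entries. In the Gaussian case the lemniscate turns out to consist of one large component, which nearly fills the unit disk, and many tiny islands around it. Which eigenvalues get an island of their own? We answer this heuristically in \S\ref{S:El}, and Theorems \ref{T:Main}--\ref{T:Univ} make the answer precise.

Components of random lemniscates have been counted in several other models. For a ratio of Kostlan polynomials, Lerario--Lundberg \cite{LL} showed that the expected number has order $n$, and Kabluchko--Wigman \cite{KW} found its asymptotics. For Kac polynomials it is $(1+o(1))n$, by Lundberg--Ramachandran \cite{LR}. The closest work concerns independent zeros. There Ghosh \cite{Gh} found the order of growth, and the leading constant was determined recently.

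\begin{thm}[Ghosh--Ramachandran--Shekhar \cite{GRS}]
If the $n$ zeros of a monic polynomial are independent and uniform in the unit disk, then its lemniscate has on average $\big(\sqrt{(\zeta(2)-1)/\pi}+o(1)\big)\sqrt n$ components.
\end{thm}

These authors regard independent zeros as a toy model for the Ginibre ensemble, and in the fifth remark after their main theorem they ask for the number of components in the Ginibre case. We know of no earlier result on that question. The order $\sqrt n$ persists, but its cause is different. With independent zeros it comes from fluctuations of $\log|P|$ of size $\sqrt n$. For eigenvalues those fluctuations are far smaller, and the islands come from the eigenvalues that lie outside the unit disk.

Our terms of lower order come from the saddle of $|P|$ that accompanies each eigenvalue. Such saddles were observed for the Ginibre ensemble by Dennis--Hannay \cite{DH}. For independent zeros, Hanin \cite{H} located them by comparing the field of one zero with the mean field of the others on a circle of radius about $1/n$; see also \cite{KS,OW}. We use this comparison in Step 4 of \S\ref{S:Pf}. As in \cite{Gh,GRS,KLR}, we also show that the lemniscate contains a large disk. In place of independence we use exact formulas for the means of $|P(z)|^2$ and of $|P'(\lambda)|^{-2}$ at an eigenvalue $\lambda$. The first is classical (cf.\ \cite{BCG}), and the second is in the spirit of Ameur's use of random Lagrange polynomials \cite{Am}.

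\section{Electrostatic Picture of the Lemniscate}\label{S:El}
This section is heuristic, and the proofs use only its definition \eqref{E:U}. Think of $\log|P|$ as the potential of unit charges at the eigenvalues. By the circular law it is close to $nU$, where
\begin{equation}\label{E:U}
U(z)=\begin{cases}\frac12(|z|^2-1),&|z|\le1,\\ \log|z|,&|z|\ge1.\end{cases}
\end{equation}
So the lemniscate should be roughly the unit disk, together with a small well around each eigenvalue outside it. There are about $\sqrt{n/2\pi}$ such eigenvalues.

Now look more closely at an eigenvalue $\lambda$ near $1$. The other charges produce there an almost constant field of strength $n$, so
\[P(\lambda+\xi/n)\approx n^{-1}P'(\lambda)\,\xi e^{\xi}.\]
The right side has one critical point, at $\xi=-1$. This is the pass between the well at $\lambda$ and the large component, and its height is $|P'(\lambda)|/(en)$. Hence $\lambda$ gets an island when $|P'(\lambda)|>en$. Because eigenvalues repel, $\log|P'(\lambda)|$ is on average $nU(\lambda)+\frac12\log n+O(1)$. The islands therefore begin not on the unit circle but about $(\log n)/2n$ beyond it. The annulus in between holds about $\frac12\log n$ eigenvalues, and these are lost from the count.

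\section{Main Result}
\begin{definition}
Let $X$ be an $n\times n$ matrix with independent entries satisfying $\E X_{ij}=0$ and $\E|X_{ij}|^2=1$. Let $\lambda_1,\dots,\lambda_n$ be the zeros of $P(z)=\det(z-X/\sqrt n)$. For $\tau\in\mathbb R$ set
\[\Lambda(\tau)=\{z:\log|P(z)|<\tau\},\qquad \cN(\tau)=\#\{j: nU(\lambda_j)\ge\tau\},\]
and let $\cC(\tau)$ be the number of components of $\Lambda(\tau)$. We call $X$ a Ginibre matrix if its entries are standard complex Gaussians.
\end{definition}

Below, $\gamma$ is Euler's constant and $\mathsf G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$ is Catalan's constant.

\begin{Thm}[Components of the Unit Lemniscate]\label{T:Main}
For a Ginibre matrix, as $n\to\infty$,
\[\E\,\cC(0)=\sqrt{\frac n{2\pi}}-\frac12\log n+\frac18+\frac\gamma2-\frac{\log2}4-\frac{\mathsf G}\pi+o(1).\]
Moreover $\Var\cC(0)\sim\frac12\sqrt{n/\pi}$, and $(\cC(0)-\E\,\cC(0))/\sqrt{\Var\cC(0)}$ converges in law to a standard Gaussian.
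\end{Thm}

\subsection{Generalizations of Theorem \ref{T:Main}}
We first vary the level.

\begin{Thm}[All Levels]\label{T:Levels}
Let $X$ be a Ginibre matrix.
\begin{enumerate}
\item[(a)] Let $n\ge22$ and $L\ge3\log n$. With probability at least $1-Cn^{5/2}e^{-2L}$, where $C$ is absolute,
\[\min\{n,\,1+\cN(\tau+4L)\}\le\cC(\tau)\le1+\cN(\tau-L)\qquad\text{for all }\tau\in\mathbb R.\]
\item[(b)] Fix $r\in(0,1)$ and put $\tau=nU(r)$. Then
\[\E\,\cC(\tau)=n(1-r^2)-\log(nr^2)+\gamma-\tfrac12+o(1),\]
$\Var\cC(\tau)\sim r\sqrt{n/\pi}$, and $\cC(\tau)$ is asymptotically Gaussian.
\item[(c)] Let $\tau^*=\inf\{\tau:\Lambda(\tau)\text{ is connected}\}$ and $\beta_n=\log(n/2\pi)-2\log\log n$. Then for every $s\in\mathbb R$,
\[\PP\big(2\sqrt{\beta_n/n}\;\tau^*-\beta_n\le s\big)\to\exp(-e^{-s}).\]
\end{enumerate}
\end{Thm}

Next we vary the law of the entries.

\begin{Thm}[Non-Gaussian Entries]\label{T:Univ}\leavevmode
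\begin{enumerate}
\item[(a)] For arbitrary independent entries of mean $0$ and variance $1$, we have $\E\,\cC(0)\le(1+o(1))\sqrt{n\log n}$.
\item[(b)] Let the entries be i.i.d.\ copies of a fixed variable $\chi$ with $\PP(|\chi|\ge t)\le Ce^{-t^c}$ for some $C,c>0$. Suppose that the real and imaginary parts of $\chi$ are independent and have the same first four moments as a real Gaussian of mean $0$ and variance $\frac12$. Then $\cC(0)/\sqrt n\to1/\sqrt{2\pi}$ in $L^1$.
\end{enumerate}
\end{Thm}

Part (b) allows discrete entries. Its hypotheses on $\chi$, beyond the mean and variance, enter only through the comparison theorem quoted in \S\ref{S:Univ}. We expect the limit to hold without them, but we do not prove this.

\section{Proof of Theorem \ref{T:Main}}\label{S:Pf}
We work at the level $\tau=nU(r)$ for a fixed $r\in(0,1]$, and so prove Theorem \ref{T:Levels}(b) at the same time. Implied constants may depend on $r$. Throughout, $N$ is a Poisson variable of mean $\mu=nr^2$. Note that $U$ and $\nabla U$ are both $1$-Lipschitz.

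We use the following standard facts \cite{Gi,HKPV}. Put $h_j=\pi j!/n^{j+1}$. The probability density
\begin{equation}\label{E:Dens}
\frac1{k!\,h_0\cdots h_{k-1}}\prod_{i<j}|z_i-z_j|^2\prod_{i=1}^ke^{-n|z_i|^2}
\end{equation}
on $\C^k$ defines a determinantal process with kernel
\[K_k(z,w)=\frac n\pi e^{-n(|z|^2+|w|^2)/2}\sum_{j<k}\frac{(nz\bar w)^j}{j!}.\]
Its intensity is at most $n/\pi$, and its two-point function is at most the product of the intensities. In particular $\Var\sum f(z_i)\le\E\sum f(z_i)$ when $0\le f\le1$. The Ginibre eigenvalues are the case $k=n$, for which we write $K=K_n$ and $\rho(z)=K(z,z)$. By Kostlan's theorem \cite{Ko}, the set $\{n|\lambda_j|^2\}$ has the law of $\{\Gamma_1,\dots,\Gamma_n\}$, where the $\Gamma_k$ are independent Gamma variables of shape $k$ and scale $1$.

The argument has five steps. It relies on four lemmas, which are proved afterwards.

\subsection*{Step 1} We begin by comparing $P$ with $e^{nU}$. Consider the conditions
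\begin{align}
\log|P(z)|&\le nU(z)+L&&\text{for all }z\in\C,\label{E:Up}\\
\log|P'(\lambda_j)|&\ge nU(\lambda_j)-L&&\text{for all }j.\label{E:Low}
\end{align}

\begin{Lem}\label{L:Global}
For arbitrary independent entries of mean $0$ and variance $1$,
\begin{equation}\label{E:Second}
\E|P(z)|^2\le e\sqrt n\,e^{2nU(z)},
\end{equation}
and \eqref{E:Up} fails with probability at most $4e^3n^{5/2}e^{-2L}$. For a Ginibre matrix, \eqref{E:Low} fails with probability at most $2\sqrt n\,e^{-2L}$.
\end{Lem}

Call a zero \emph{enclosed} at level $\tau$ if it is the center of a closed disk of radius at most $n^{-1/2}$ that contains no other zero and on whose boundary $\log|P|\ge\tau$. The component of an enclosed zero lies inside this disk.

\begin{Lem}\label{L:Det}
Let $n\ge22$, $L\ge3\log n$ and $\tau\in\mathbb R$. If \eqref{E:Up} holds, then the (possibly empty) disk $\{nU<\tau-L\}$ lies in $\Lambda(\tau)$, and
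\begin{equation}\label{E:CUp}
\cC(\tau)\le1+\cN(\tau-L).
\end{equation}
If \eqref{E:Low} holds as well, then every zero with $nU(\lambda)\ge\tau+4L$ is enclosed, and
\begin{equation}\label{E:CLow}
\cC(\tau)\ge\min\{n,\,1+\cN(\tau+4L)\}.
\end{equation}
\end{Lem}

\subsection*{Step 2} These two lemmas already determine the fluctuations. From now on $n$ is large and
\[L=10\log n,\qquad \ell=\frac{5L}{nr},\qquad I=[r-\ell,r+\ell],\qquad \ep=n^{-1/4}.\]
The event $\mathcal E$ that \eqref{E:Up} and \eqref{E:Low} both hold has probability $1-O(n^{-17})$. All our counts are at most $n$, so its complement is negligible in their first two moments.

Since $nU(r\pm\ell)=\tau\pm5L+o(1)$, Lemma \ref{L:Det} gives $|\cC(\tau)-\cN(\tau)|\le1+\#\{j:|\lambda_j|\in I\}$ on $\mathcal E$. The last count has mean and variance at most $20L$. Hence
\begin{equation}\label{E:L2}
\E|\cC(\tau)-\cN(\tau)|^2=O(\log^2n).
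\end{equation}
The radial count $\cN(\tau)$ is well understood (cf.\ \cite{R2}). By Kostlan's theorem it has the law of a sum of independent Bernoulli variables with means $\PP(\Gamma_k\ge\mu)=\PP(N<k)$, $1\le k\le n$. Thus
\begin{equation}\label{E:EN}
\E\,\cN(\tau)=\E(n-N)^+=\begin{cases}n(1-r^2)+o(1),&r<1,\\ n^{n+1}e^{-n}/n!=\sqrt{n/2\pi}+o(1),&r=1.\end{cases}
\end{equation}
Let $\Phi$ be the standard Gaussian distribution function. The central limit theorem for $N$, with Chebyshev's inequality for domination, shows that
\[\mu^{-1/2}\Var\cN(\tau)=\mu^{-1/2}\sum_{k=1}^n\PP(N<k)\PP(N\ge k)\]
tends to $\int_{\mathbb R}\Phi(1-\Phi)=\pi^{-1/2}$ if $r<1$, and to half of this if $r=1$. As the variance diverges, $\cN(\tau)$ is asymptotically Gaussian by Lindeberg's theorem. Its standard deviation has order $n^{1/4}$, so \eqref{E:L2} transfers both the variance asymptotics and the limit law to $\cC(\tau)$.

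\subsection*{Step 3} To find the mean up to $o(1)$, we must study the eigenvalues with modulus in $I$ individually. Write $\lambda_j=x_j\omega_j$ with $x_j>0$ and $|\omega_j|=1$, and put
\[Q_j(z)=\prod_{i\ne j}(z-\bar\omega_j\lambda_i),\qquad\text{so that}\qquad|P(\omega_jz)|=|z-x_j|\,|Q_j(z)|.\]
Let $\PP'$ be the law of the monic polynomial $Q$ whose zeros have density \eqref{E:Dens} with $k=n-1$. Put $h=h_{n-1}=h_n$, so that $he^n\asymp n^{-1/2}$. For $x>0$ define the probability measure $\PP_x$, with expectation $\E_x$, by
\begin{equation}\label{E:Palm}
\rho(x)\,d\PP_x=h^{-1}e^{-nx^2}|Q(x)|^2\,d\PP'.
\end{equation}
It describes the other eigenvalues, given an eigenvalue at $x$. Indeed, \eqref{E:Dens} and rotation invariance give, for bounded measurable $F$,
\begin{equation}\label{E:Campbell}
\E\sum_jF(x_j,Q_j)=2\pi\int_0^\infty x\rho(x)\,\E_xF(x,Q)\,dx.
\end{equation}
Under $\PP_x$ the zeros of $Q$ have intensity
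\begin{equation}\label{E:Int}
\rho(w)-|K(x,w)|^2/\rho(x)\le n/\pi.
\end{equation}

We remove the mean field from $Q$ by setting
\[q(z)=Q(z)e^{-\tau-nr(z-r)},\qquad V=\log|q(r)|-\log(enr).\]
Since $2\tau=n(r^2-1)$, we have
\begin{equation}\label{E:Weight}
e^{-n|z|^2}|Q(z)|^2=e^{-n-n|z-r|^2}|q(z)|^2.
\end{equation}
Call $Q$ \emph{regular} if, on the disk $|z-r|\le2\ell$, it has no zeros and $\big|\log|q(z)/q(r)|\big|\le\ep$.

\begin{Lem}\label{L:Reg}
Uniformly for $x\in I$, we have $\PP_x(Q\text{ is not regular})=O(n^{-1/3})$. Also $\E_re^{2|V|}=O(n^2)$.
\end{Lem}

\subsection*{Step 4} Suppose that $\mathcal E$ holds. Let $\Lambda_0$ be the component of $\Lambda(\tau)$ containing the disk $|z|\le r-\ell$, which lies in $\Lambda(\tau)$ by Lemma \ref{L:Det}. It is too large to be the component of an enclosed zero. By the same lemma, the zeros with $x_j>r+\ell$ are enclosed.

Now let $x_j\in I$ and let $Q_j$ be regular. Write $V_j$ for its value of $V$, and put $y_j=nr(x_j-r)$ and $\xi=nr(z-x_j)$. For $|z-r|\le2\ell$ we have, with an error of at most $\ep$,
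\[\log|P(\omega_jz)|-\tau= y_j+V_j+\log|\xi e^{1+\xi}|.\]
The last term is nonnegative on the circle $|\xi|=1$ and nonpositive on the ray $\xi\le0$. So if $y_j+V_j>\ep$, then $\lambda_j$ is enclosed. If $y_j+V_j<-\ep$, then the segment from $\lambda_j$ to $(r-\ell)\omega_j$ lies in $\Lambda(\tau)$, and $\lambda_j\in\Lambda_0$.

Let $B$ count the $j$ with $x_j\in I$ for which $Q_j$ is not regular or $|y_j+V_j|\le\ep$. Every zero not counted by $B$ is enclosed or lies in $\Lambda_0$, and every component contains a zero. Hence, on $\mathcal E$,
\begin{equation}\label{E:Count}
\cC(\tau)=1+\cN(\tau)+\sum_{\substack{x_j\in I\\ Q_j\text{ regular}}}\big(\one\{y_j+V_j>0\}-\one\{y_j\ge0\}\big)+O(B).
\end{equation}

\subsection*{Step 5} We take expectations in \eqref{E:Count}. Regularity and $V$ depend on $Q$ but not on $x$. On the set of regular $Q$, \eqref{E:Palm} and \eqref{E:Weight} give
\[x\rho(x)\,d\PP_x=(1+O(\ep))\,r\rho(r)\,d\PP_r\qquad(x\in I).\]
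Substitute $y=nr(x-r)$ in \eqref{E:Campbell} and put
\[\kappa=2\pi\rho(r)/n=2\,\PP(N<n).\]
With Lemma \ref{L:Reg} we get $\E B=O(Ln^{-1/3}+\ep)$. The sum in \eqref{E:Count} has mean
\[\kappa\,\E_r\Big[\one\{Q\text{ regular}\}\int_{-5L}^{5L}\big(\one\{y+V>0\}-\one\{y\ge0\}\big)\,dy\Big]+O(\ep L).\]
The integral equals $V$ truncated to $[-5L,5L]$. By Lemma \ref{L:Reg}, dropping the indicator of regularity costs $O(Ln^{-1/3})$, and dropping the truncation then costs $O(e^{-10L}\E_re^{2|V|})=o(1)$. Therefore
\begin{equation}\label{E:Mean}
\E\,\cC(\tau)=1+\E\,\cN(\tau)+\kappa\,\E_rV+o(1).
\end{equation}

\begin{Lem}\label{L:Mean}
We have $\E_rV=-\frac12\log(nr^2)-1+\frac\gamma2+c(r)+o(1)$, where
\[c(r)=\frac14\quad\text{for }r<1,\qquad c(1)=\frac18-\frac{\log2}4-\frac{\mathsf G}\pi.\]
\end{Lem}

If $r<1$, then $\kappa-2$ is exponentially small. If $r=1$, then $\kappa=1+O(n^{-1/2})$ by the Berry--Esseen theorem. Inserting \eqref{E:EN} and Lemma \ref{L:Mean} in \eqref{E:Mean} gives the expansions in Theorems \ref{T:Main} and \ref{T:Levels}(b). It remains to prove the lemmas.

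\begin{proof}[Proof of Lemma \ref{L:Global}]
Expand the determinant into monomials in the entries of $X$. Different monomials are products over different sets of entries, so they are orthogonal. There are $\binom nk(n-k)!$ of them multiplying $z^k$. Hence
\[\E|P(z)|^2=\frac{n!}{n^n}\sum_{k=0}^n\frac{(n|z|^2)^k}{k!}.\]
The sum is at most $e^{n|z|^2}$ for $|z|\le1$ and at most $e^n|z|^{2n}$ for $|z|\ge1$. Since $n!\le e\sqrt n\,(n/e)^n$, we obtain \eqref{E:Second}.

By the maximum principle for $P(z)/z^n$ on $|z|\geq1$, the supremum of $|P|^2e^{-2nU}$ is attained in the closed unit disk. The submean inequality on disks of radius $1/n$ then gives
\[\sup_{\C}|P|^2e^{-2nU}\le\frac{e^2n^2}\pi\int_{|z|\le2}|P|^2e^{-2nU}\,dA.\]
The right side has mean at most $4e^3n^{5/2}$, and Markov's inequality gives the bound for \eqref{E:Up}.

In the Ginibre case, dividing \eqref{E:Dens} by $|P'(\lambda_j)|^2$ removes the interaction of $\lambda_j$ with the other eigenvalues. So
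\[\E\sum_j\frac{e^{2nU(\lambda_j)}}{|P'(\lambda_j)|^2}=\frac1{h_{n-1}}\int_{\C}e^{2nU(z)-n|z|^2}dA\le\frac{\pi e^{-n}+h_n}{h_{n-1}}\le2\sqrt n.\]
Markov's inequality gives the bound for \eqref{E:Low}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Det}]
The inclusion is immediate from \eqref{E:Up}. At most one component meets the disk $\{nU<\tau-L\}$, and every other component contains a zero outside it. This proves \eqref{E:CUp}.

For a zero $\lambda$, put $f(\xi)=P(\lambda+\xi/n)e^{-nU(\lambda)-L-1}$. By \eqref{E:Up}, $|f|\le1$ on the unit disk, so its Taylor coefficients have modulus at most $1$. By \eqref{E:Low}, $a:=|f'(0)|\ge e^{-2L-1}/n$. For $|\xi|\le a/4$ we get
\[|f(\xi)|\ge a|\xi|-2|\xi|^2\ge a|\xi|/2.\]
So this disk contains no other zero, and on its boundary $|f|\ge a^2/8$. There we have
\[\log|P|\ge nU(\lambda)-3L-2\log n-\log(8e)\ge nU(\lambda)-4L,\]
because $8e<22$. Thus the zeros counted by $\cN(\tau+4L)$ are enclosed. If any zero remains, it lies in a further component, and \eqref{E:CLow} follows.
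\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Reg}]
The number $\pi\rho(x)/n$ is the probability that a Poisson variable of mean $nx^2$ is less than $n$. For $x\in I$ we have $nx^2\le n+O(L)$, so $\rho(x)\asymp n$. By \eqref{E:Palm} and \eqref{E:Weight},
\begin{equation}\label{E:Neg}
\E_x|q(x)|^{-2}\le\frac{e^{-n}}{h\rho(x)}=O(1).
\end{equation}
Next, the two-point function at $(x,w)$ of \eqref{E:Dens} with $k=n+1$ equals
\[\rho(x)\,h^{-1}|x-w|^2e^{-n-n|w-r|^2}\,\E_x|q(w)|^2,\]
and it is at most $(n/\pi)^2$. Put $\delta=n^{-2/3}$. For $|w-x|=2\delta$ we obtain $\E_x|q(w)|^2=O(\sqrt n\,\delta^{-2})$. Cauchy's formula then gives
\begin{equation}\label{E:Pos}
\E_x\sup_{|z-x|\le\delta}|q(z)|^2=O(n^2).
\end{equation}
Taking $x=r$ in \eqref{E:Neg} and \eqref{E:Pos} proves the bound on $\E_re^{2|V|}$.

By \eqref{E:Int}, $Q$ has a zero in the disk $|z-x|\le\delta$ with probability at most $n\delta^2=n^{-1/3}$. By \eqref{E:Neg} and \eqref{E:Pos}, outside a further event of probability $O(n^{-2})$ we have $|q(x)|\ge1/n$ and $|q|\le n^2$ on this disk. In that case $2\log n-\log|q|$ is nonnegative and harmonic on the disk, and it is at most $3\log n$ at the center. By Harnack's inequality its oscillation on $|z-x|\le3\ell$ is
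\[O(\ell\delta^{-1}\log n)=O(n^{-1/3}\log^2n).\]
This is less than $\ep$ for large $n$, so $Q$ is regular.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Mean}]
By \eqref{E:Int} and the rotation invariance of $\rho$,
\begin{equation}\label{E:Split}
\E_rV=T_1-T_2-\tau-\log(enr),
\end{equation}
where
\[T_1=\int\log\max(r,|w|)\,\rho(w)\,dA,\qquad T_2=\int\log|w-r|\,\frac{|K(r,w)|^2}{\rho(r)}\,dA.\]

\emph{The term $T_1$.} Let $\psi$ be the digamma function, so that $\E\log\Gamma_k=\psi(k)$ and $\sum_{k=1}^n\psi(k)=n\psi(n+1)-n$. If $r<1$, then $\rho-n/\pi$ is exponentially small on $|w|\le r$. Using $\psi(n+1)=\log n+\frac1{2n}+O(n^{-2})$, we find
\[T_1=\frac12\sum_{k=1}^n(\psi(k)-\log n)+\int_{|w|<r}\log\frac r{|w|}\,\rho(w)\,dA=\tau+\frac14+o(1).\]
If $r=1$, then $T_1=\frac12\sum_k\E\log^+(\Gamma_k/n)$. Only the marginal laws matter here, so we may take the $\Gamma_k$ to be the arrival times of a unit Poisson process, and $N$ the number of arrivals up to time $n$. Exactly $M=(n-N)^+$ of $\Gamma_1,\dots,\Gamma_n$ exceed $n$. Given $M$, their overshoots have Gamma laws of shapes $1,\dots,M$. Now $\log(1+u)=u+O(u^2)$ for $u\ge0$, while $\E M^2\sim n/2$ and $\E M^3=O(n^{3/2})$. Hence
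\[T_1=\frac{\E[M(M+1)]}{4n}+O\Big(\frac{\E M^3}{n^2}\Big)=\frac18+o(1).\]

\emph{The term $T_2$.} Put $\xi=\sqrt n(w-r)$ and $p=\PP(N<n)$. The formula for $K$ gives
\[\frac{|K(r,w)|^2}{\rho(r)}\,dA(w)=\frac{|g(\xi)|^2e^{-|\xi|^2}}{\pi p}\,dA(\xi),\]
where
\[g(\xi)=\E\big[\one\{N<n\}\,m_\xi(N)\big],\qquad m_\xi(N)=e^{-\sqrt\mu\,\xi}\big(1+\xi/\sqrt\mu\big)^N.\]
Expand $m_\xi=\sum_jC_j\,\xi^j/\sqrt{j!}$. The $C_j$ are the Charlier polynomials, which form an orthonormal basis for the law of $N$. Thus $g(\xi)=\sum_jb_j\xi^j/\sqrt{j!}$, where the real numbers $b_j$ are the coefficients of $\one\{N<n\}$ in this basis. In particular $\sum b_j^2=p$.

For $t\in(0,1)$ realize $N=Y+Z$ and $N_t=Y+Z'$, where $Y,Z,Z'$ are independent Poisson variables of means $\mu t$, $\mu(1-t)$, $\mu(1-t)$. A direct computation gives $\E[m_\xi(N)m_{\xi'}(N_t)]=e^{t\xi\xi'}$. So $\E[C_j(N)C_k(N_t)]$ equals $t^j$ if $j=k$ and vanishes otherwise. It follows that
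\[\sum_jb_j^2(1-t^j)=\PP(N<n\le N_t).\]
Integrate in polar coordinates and use $\psi(j+1)=-\gamma+\int_0^1\frac{1-t^j}{1-t}dt$ to get
\[2T_2+\log n=\frac1p\sum_jb_j^2\,\psi(j+1)=-\gamma+J,\qquad J=\frac1p\int_0^1\frac{\PP(N<n\le N_t)}{1-t}\,dt.\]
Given $Z$ and $Z'$, the event in the integrand confines $Y$ to at most $|Z-Z'|$ values. Its probability is therefore
\[O\big((\mu t)^{-1/2}\,\E|Z-Z'|\big)=O(\sqrt{1-t})\qquad\text{for }t\ge\tfrac12,\]
and dominated convergence applies. If $r<1$, then $\PP(N_t\ge n)\to0$, so $J\to0$. If $r=1$, then $p\to\frac12$, and the standardized pair $(N,N_t)$ tends to a Gaussian pair with correlation $t$. Hence $\PP(N<n\le N_t)\to(\arccos t)/2\pi$, and
\[J\to\frac1\pi\int_0^1\frac{\arccos t}{1-t}\,dt=\frac1\pi\int_0^{\pi/2}\theta\cot\frac\theta2\,d\theta=\frac{\log2}2+\frac{2\mathsf G}\pi.\]
The last step is an integration by parts, using $-\int_0^{\pi/2}\log(2\sin\frac\theta2)\,d\theta=\mathsf G$. Substituting $T_1$ and $T_2$ in \eqref{E:Split} proves the lemma, and with it Theorem \ref{T:Main}.
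\end{proof}

\section{Proof of Theorem \ref{T:Levels}}
Part (a) follows from Lemmas \ref{L:Global} and \ref{L:Det}, since \eqref{E:Up} and \eqref{E:Low} do not involve $\tau$. Part (b) was proved in \S\ref{S:Pf}.

For (c), let $R=\max_j|\lambda_j|$ and $L=10\log n$. On the event in (a), $\Lambda(\tau)$ is connected for $\tau>nU(R)+L$ and disconnected for $\tau\le nU(R)-4L$. So $|\tau^*-nU(R)|\le4L$ with probability tending to $1$. Rider \cite{R1} proved that
\[\PP\big(2\sqrt{n\beta_n}\,(R-1)-\beta_n\le s\big)\to\exp(-e^{-s}).\]
In particular, with probability tending to $1$ we have $n(R-1)^2\le\log n$, and hence $\tau^*=n(R-1)+O(\log n)$. Multiplying by $2\sqrt{\beta_n/n}$ gives (c). \qed

\section{Proof of Theorem \ref{T:Univ}}\label{S:Univ}
Take $L=10\log n$. By Lemma \ref{L:Global} we may neglect the event that \eqref{E:Up} fails. For $s\ge0$, apply Jensen's formula on the circle $|z|=e^{-s}$. With \eqref{E:Second} and the concavity of the logarithm, it gives
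\begin{equation}\label{E:Jensen}
\E\sum_j(\log|\lambda_j|+s)^+\le ns+nU(e^{-s})+\tfrac12\log(e\sqrt n)\le ns^2+\tfrac14\log n+\tfrac12.
\end{equation}
The zeros counted by $\cN(-L)$ satisfy $\log|\lambda_j|\ge-2L/n$. Choosing $s=\frac12\sqrt{(\log n)/n}$, we obtain $\E\,\cN(-L)\le(1+o(1))\sqrt{n\log n}$. Part (a) now follows from \eqref{E:CUp}.

For (b) we use the following case of the four moment theorem.

\begin{thm}[Tao--Vu {\cite[Theorem 2]{TV}}]
Let $\chi$ be as in Theorem \ref{T:Univ}(b), let $k\in\{1,2\}$, and fix $D>0$. Let $|z_1|,\dots,|z_k|\le D$, and let $F_1,\dots,F_k$ be smooth functions supported in $\{|w|\le D\}$ whose derivatives of orders $0$ to $5$ are bounded by $D$. Then
\[\E\sum_{i_1,\dots,i_k\ \mathrm{distinct}}\ \prod_{j=1}^kF_j\big(\sqrt n(\lambda_{i_j}-z_j)\big)\]
differs from its value for a Ginibre matrix by $O(n^{-c})$ for some $c>0$, uniformly in the $z_j$ and $F_j$.
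\end{thm}

Fix $\eta\in(0,\frac14)$. Below, $C$ denotes constants independent of $\eta$, and $O(\cdot)$ may depend on $\eta$. Put
\[\sigma=n^{-1/2},\qquad R_n=1+\sigma\log^2n,\qquad A=\{1+2\eta\sigma\le|z|\le R_n\}.\]

\subsection*{Step 1} We count the eigenvalues outside the unit disk. By \eqref{E:Jensen} with $s=0$, the number $T$ of eigenvalues of modulus greater than $R_n-\sigma$ has mean $O(\sqrt n/\log n)$ in both ensembles. Choose smooth radial functions $f_\pm$ with values in $[0,1]$, whose derivatives of order $j\le5$ are $O(\sigma^{-j})$, as follows:
\begin{itemize}
\item $f_+$ is supported in $A$ and equals $1$ for $1+3\eta\sigma\le|z|\le R_n-\sigma$;
\item $f_-$ is supported in $1-3\eta\sigma\le|z|\le R_n+\sigma$ and equals $1$ for $1-2\eta\sigma\le|z|\le R_n$.
\end{itemize}
Let $S_\pm=\sum_jf_\pm(\lambda_j)$. For a Ginibre matrix, \eqref{E:EN} and $\rho\le n/\pi$ show that $\E S_\pm$ is within $(C\eta+o(1))\sqrt n$ of $\sqrt{n/2\pi}$, and $\Var S_\pm=O(\sqrt n)$. A partition of unity at scale $\sigma$ splits $f_\pm$ into $O(\sqrt n\log^2n)$ pieces to which the four moment theorem applies. Passing to $\chi$ therefore changes $\E S_\pm$ by $o(\sqrt n)$ and $\E S_\pm^2$ by $o(n)$. Consequently
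\begin{equation}\label{E:S}
\limsup_{n\to\infty}\E\big|n^{-1/2}S_\pm-(2\pi)^{-1/2}\big|\le C\eta.
\end{equation}

\subsection*{Step 2} We discard two kinds of eigenvalues in $A$. Let $B_1$ count those that have another eigenvalue within distance $2\eta\sigma$, multiple eigenvalues included. Tile the plane by squares of side $\eta\sigma$. For each square meeting $A$, take a translate $\varphi$ of a rescaled bump with values in $[0,1]$, equal to $1$ within $2\eta\sigma$ of the square and to $0$ beyond $3\eta\sigma$. Then $B_1\le\sum_\varphi\sum_{i\ne j}\varphi(\lambda_i)\varphi(\lambda_j)$. These $O(\sqrt n\log^2n)$ bumps have bounded overlap and are supported in $|z|\ge1-\sigma$. So the four moment theorem gives
\[\E B_1\le\sum_\varphi\Big(\int\varphi\rho\,dA\Big)^2+o(\sqrt n)\le(C\eta^2+o(1))\sqrt n.\]

Let $B_2$ count the eigenvalues $\lambda\in A$ for which $\log|P|-nU<-n^{1/4}$ on the whole disk $|z-\lambda|\le\eta\sigma$. Assume \eqref{E:Up}. On a circle about $0$ of radius at least $1$, the function $L+nU-\log|P|$ is nonnegative, and by Jensen's formula its mean is at most $L$. Hence the set
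\[\{1\le|z|\le R_n+\sigma:\ \log|P|-nU<-n^{1/4}\}\]
has area $O(n^{-3/4}\log^3n)$. In a tiling by squares of side $\sigma$, the eigenvalues counted by $B_2$ therefore occupy $O(n^{1/4}\log^3n)$ squares. There are $O(\sqrt n\log^2n)$ squares meeting $A$. By the four moment theorem, the number of eigenvalues in each has a bounded second moment. The Cauchy--Schwarz inequality now gives $\E B_2=O(n^{3/8}\log^3n)$.

\subsection*{Step 3} Under \eqref{E:Up}, every remaining eigenvalue $\lambda\in A$ is enclosed at level $0$ when $n$ is large. To see this, put $z=\lambda+\sigma\xi$ and
\[f(\xi)=P(z)\exp\big(-nU(\lambda)-\sqrt n\,\xi/\lambda-L-2\big).\]
Because $\nabla U$ is $1$-Lipschitz, $\log|f(\xi)|$ is within $2$ of $\log|P(z)|-nU(z)-L-2$ for $|\xi|\le2$. Thus $|f|\le1$ on this disk. Since $\lambda$ is not counted by $B_2$, we have $-\log|f(\xi_0)|=O(n^{1/4})$ at some $\xi_0$ with $|\xi_0|\le\eta$.

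Let $G$ be the Green function of the disk $|\xi|<2$. Then
\[-\log|f|=H+\sum_aG(\cdot,a),\]
where $H\ge0$ is harmonic and $a$ runs over the zeros of $f$ in that disk. Let $|\xi|=\eta$. Since $\lambda$ is not counted by $B_1$, we have $|\xi-a|\ge\eta$ for every $a$, so $G(\xi,a)=O(2-|a|)$. On the other hand, $G(\xi_0,a)\ge(2-|a|)/C$. Harnack's inequality gives $H(\xi)\le CH(\xi_0)$. Together these bounds yield $-\log|f(\xi)|=O(n^{1/4})$. On the circle $|z-\lambda|=\eta\sigma$ we have $|z|\ge1+\eta\sigma$, and so
\[\log|P(z)|\ge nU(z)-O(n^{1/4})\ge\tfrac12\eta\sqrt n-O(n^{1/4})>0.\]
Hence $\lambda$ is enclosed.

Combining this with \eqref{E:CUp}, we find that under \eqref{E:Up}
\[S_+-B_1-B_2\le\cC(0)\le1+S_-+T.\]
By \eqref{E:S} and the bounds on $T$, $B_1$ and $B_2$,
\[\limsup_{n\to\infty}\E\big|n^{-1/2}\cC(0)-(2\pi)^{-1/2}\big|\le C\eta.\]
Letting $\eta\to0$ proves (b). \qed

\end{document}
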